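\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\weakc}{\stackrel{\mathrm{d}}{\longrightarrow}}
\newcommand{\vCrit}{\mathbf{Crit}}
\DeclareMathOperator{\crit}{Crit}
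\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dep}{dep}
\newcommand{\erdos}{Erd\H{o}s--R\'enyi }

\begin{document}

\title[An exact criterion for universality]{Critical random graphs built from blobs: An exact criterion for the basin of attraction of the Erd\H{o}s--R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universality theorem of Bhamidi, Broutin, Sen and Wang concerns a critical multiplicative random graph whose vertices are replaced by metric measure spaces, called blobs. It states that the large components have the \erdos scaling limit if the weights satisfy Aldous's condition and the weights and diameters obey certain polynomial bounds. We replace the polynomial bounds by a necessary and sufficient condition for Gromov--Hausdorff--Prokhorov convergence. The condition is deterministic and explicit. It has three parts: (a) a normalization of the mean distance in a blob, (b) a negligibility condition on diameters, and (c) an integral test together with a variation test over dyadic scales. Parts (a) and (b) alone give Gromov--Prokhorov convergence. For blobs of bounded average mean distance placed on the \erdos graph, the sharp threshold for the maximal diameter is $n^{1/3}/\log\log n$, where the earlier theorem required $n^{1/6-\eta}$.
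\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Close to the point at which a giant component appears, the large components of many random graph models resemble those of the \erdos graph. Let $\cC_i(\lambda)$ be the $i$-th largest component of the latter when the edge probability is $n^{-1}+\lambda n^{-4/3}$. Aldous \cite{Al97} found the limit of the sizes of these components. Addario-Berry, Broutin and Goldschmidt \cite{ABG} then showed that, with distances divided by $n^{1/3}$ and masses by $n^{2/3}$, the components converge to a sequence
\[
\vCrit(\lambda)=\big(\crit_i(\lambda);\, i\geq1\big)
\]
of random compact metric measure spaces.

Bhamidi, Broutin, Sen and Wang \cite{BBSW} gave a general method for obtaining the same limit in other models. One stops the dynamics shortly before the critical window and calls the components present at that time \emph{blobs}. The edges that arrive later join the blobs approximately as in a multiplicative random graph $\cG(\vx,q)$. The core of the method is a universality theorem \cite[Theorem 3.4]{BBSW}, which gives convergence to $\vCrit(\lambda)$ for $\cG(\vx,q)$ with its vertices replaced by blobs. It has been applied to the configuration model and to inhomogeneous random graphs \cite{BBSW}, and to percolation on graphons \cite{BBBSW}. Its blob-free case is an input to the scaling limit of hypercube percolation \cite{BBN}.

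Besides Aldous's condition for the component sizes, the theorem assumes polynomial bounds on the largest weight, the smallest weight and the largest diameter. These bounds serve a union bound over all blobs, and they leave the true basin of attraction undetermined. One might guess that it is enough for no single blob to be visible in the limit. We show that this guess is correct for the Gromov--Prokhorov topology and false for the Gromov--Hausdorff--Prokhorov topology, even when all weights are equal. Our main result, Theorem \ref{thm:main}, identifies the exact requirement: under Aldous's condition, and for arbitrary blobs and an arbitrary scaling of distances, it gives a necessary and sufficient condition for convergence to $\vCrit(\lambda)$.

\medskip
{\bf Organization of the paper:} The model is defined in Section \ref{sec:model}, and Section \ref{sec:prelim} contains background. The criterion is stated in Section \ref{sec:res}. Section \ref{sec:explicit} gives simpler sufficient conditions and examples showing their sharpness. Related work is discussed in Section \ref{sec:disc}. Section \ref{sec:arm} analyzes the height of an associated branching forest, Section \ref{sec:proof} proves the criterion, and Section \ref{sec:proof-explicit} proves the results of Section \ref{sec:explicit}.

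\subsection{Model}\label{sec:model}
Fix positive weights $\vx=(x_j,\,j\in[n])$ and $q>0$. In the graph $\cG(\vx,q)$ on $[n]=\{1,\dots,n\}$, each pair $\{i,j\}$ is an edge with probability $1-e^{-qx_ix_j}$, independently of the other pairs. The mass of a component is the sum of its weights, and $\cC_i$ denotes the component with the $i$-th largest mass.

For each $j$ we are given a blob $(M_j,d_j,\mu_j)$, that is, a compact metric space with a Borel probability measure. For every edge $\{i,j\}$ of $\cG(\vx,q)$, draw junction points $X_{i,j}\sim\mu_i$ and $X_{j,i}\sim\mu_j$, all independent, and join them by an edge of length one. Let $\bar\cC_i$ be the union of the blobs $M_j$, $j\in\cC_i$, with the resulting shortest-path metric and the measure $\sum_{j\in\cC_i} x_j\mu_j$. The weights, the blobs and $q$ are deterministic and depend on $n$. All results apply equally along subsequences.

\section{Preliminaries}\label{sec:prelim}

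\subsection{Convergence of metric measure spaces}
Let $(X_1,d_1,\mu_1)$ and $(X_2,d_2,\mu_2)$ be compact metric spaces with finite measures. The distortion $\dis(\cR)$ of a correspondence $\cR\subseteq X_1\times X_2$ is the supremum of $|d_1(y_1,z_1)-d_2(y_2,z_2)|$ over $(y_1,y_2),(z_1,z_2)\in\cR$. As in \cite{ABGM,BBSW}, the Gromov--Hausdorff--Prokhorov (GHP) distance is
\[
\inf_{\cR,\pi}\ \max\big\{\dis(\cR)/2,\ \|\mu_1-\pi_1\|+\|\mu_2-\pi_2\|,\ \pi(\cR^c)\big\},
\]
where $\pi$ is a measure on $X_1\times X_2$ with marginals $\pi_1,\pi_2$, and $\|\cdot\|$ is the total variation norm. The Gromov--Prokhorov (GP) distance is the infimum of the Prokhorov distance between $\mu_1$ and $\mu_2$ over isometric embeddings in a common space. It gives a weaker topology, which is insensitive to removing a set of vanishing mass. Sequences of spaces carry the product topology. We write $\scl(s,1)X$ for $X$ with its distances multiplied by $s$ and its measure unchanged.

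We need two standard facts; see for instance \cite{ALW}. Suppose $X_n\weakc X$ in the GHP topology, and let $\eps>0$. Then the number of balls of radius $\eps$ needed to cover $X_n$ is tight. If the measure of $X$ almost surely has full support, then also
\begin{equation}\label{eq:lowermass}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\pr\Big(\inf_{z\in X_n}\mu_n(B(z,\eps))\leq\delta\Big)=0 .
\end{equation}

\subsection{Aldous's condition}
Put $\sigma_k=\sum_jx_j^k$ and $x_{\max}=\max_jx_j$. The following is assumed throughout the paper.

\begin{ass}\label{ass:aldous}
For some $\lambda\in\bR$, we have $\sigma_3/\sigma_2^3\to1$, $q-1/\sigma_2\to\lambda$ and $x_{\max}/\sigma_2\to0$.
\end{ass}

It is convenient to use the variables
\[
w_j=x_j/\sigma_2,\qquad N=1/\sigma_2=\sum_jw_j^2,\qquad S=\sum_jw_j,\qquad \kappa=q\sigma_2 .
\]
Condition \ref{ass:aldous} then says that $\sum_jw_j^3\to1$, $N(\kappa-1)\to\lambda$ and $w_{\max}:=\max_jw_j\to0$. It implies $N\to\infty$ and $\kappa\to1$. We abbreviate ``with probability tending to one'' to ``whp''.

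\subsection{The limit}
Let $W(t)=B(t)+\lambda t-t^2/2$, where $B$ is a standard Brownian motion, and let $\tilde W(t)=W(t)-\inf_{[0,t]}W$. The excursions of $\tilde W$ have distinct lengths $\gamma_1>\gamma_2>\cdots>0$.

\begin{thm}[{\cite[Proposition 4]{Al97}}]\label{thm:aldous}
Under Condition \ref{ass:aldous}, the masses of $(\cC_i;\,i\geq1)$ converge in distribution in $\ell^2$ to $(\gamma_i;\,i\geq1)$.
\end{thm}

On the $i$-th longest excursion interval, the pseudometric
\begin{equation}\label{eq:dW}
d_W(t,t')=2\Big(\tilde W(t)+\tilde W(t')-2\min_{[t,t']}\tilde W\Big),\qquad t\leq t',
\end{equation}
defines a real tree, which we equip with the image of Lebesgue measure. Let $\cP$ be an independent rate one Poisson process on $\bR_+^2$. For each $(t,y)\in\cP$ with $t$ in this interval and $y<\tilde W(t)$, identify the points $t$ and $\inf\{t'\geq t:\tilde W(t')\leq y\}$ of the tree. The result is $\crit_i(\lambda)$. By \cite{ABG}, this agrees with the description by tilted excursions used in \cite{BBSW}. The measure of $\crit_i(\lambda)$ has full support, and its diameter is positive and finite.

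\section{Results: Universality}\label{sec:res}

\subsection{The test}
Let $s=s_n>0$ be any scaling factor for distances. With $X,X'$ independent of law $\mu_j$, put
\[
D_j=s\big(1+d_j(X,X')\big),\qquad \Delta_j=s\big(1+\diam M_j\big).
\]
For $\theta,\ell\in[0,\infty)$ define
\begin{align*}
\psi(\theta)&=\sum_jw_j\big(e^{-\theta w_j}-1+\theta w_j\big), &
m(\theta)&=\sum_jw_j^2e^{-\theta w_j}\,\E[D_j\wedge1],\\
g(\theta,\ell)&=\sum_jw_j\min\big\{1,\ \theta w_j\pr(D_j>\ell)\big\}, &
g(\infty,\ell)&=\sum_jw_j\ind\{\Delta_j>\ell\}.
\end{align*}
For integers $1\leq k<k'\leq\infty$, with the conventions $2^\infty=\infty$ and $\sup\emptyset=0$, let
\[
\ell(k,k')=\sup\big\{\ell\geq0:\ g(2^{k'},\ell)\geq\psi(2^k)\big\}.
\]
The two test quantities are
\begin{equation}\label{eq:tests}
\cI(K)=\int_{2^K}^\infty\frac{m(\theta)}{\psi(\theta)}\,d\theta,
\qquad
\cV(K)=\sup_{K\leq k_0<k_1<\dots<k_p\leq\infty}\ \sum_{i=0}^{p-1}\ell(k_i,k_{i+1}).
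\end{equation}
They depend on the $j$-th blob only through its diameter and the law of the distance between two random points.

\begin{ass}\label{ass:main}
\begin{enumerate}[\upshape(a)]
\item $\sum_jw_j^2\,\E[D_j\wedge1]\to1$.
\item For every $\eps>0$, $\sum_jw_j\ind\{\Delta_j>\eps\}\to0$.
\item $\lim_{K\to\infty}\limsup_{n\to\infty}\big(\cI(K)+\cV(K)\big)=0$.
\end{enumerate}
\end{ass}

\subsection{The criterion}

\begin{thm}\label{thm:main}
Under Condition \ref{ass:aldous}, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\big(\scl(s,1)\bar\cC_i;\,i\geq1\big)\weakc\vCrit(\lambda)$ in the product GHP topology.
\item $\scl(s,1)\bar\cC_1\weakc\crit_1(\lambda)$ in the GHP topology.
\item Condition \ref{ass:main} holds.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:gp}
Under Condition \ref{ass:aldous} and parts {\upshape(a)} and {\upshape(b)} of Condition \ref{ass:main}, the convergence in {\upshape(i)} holds in the product GP topology.
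\end{thm}

\begin{rem}
Here is an informal reading of Condition \ref{ass:main}. Part (a) fixes the scale. Blob $j$ lies in a large component with probability of order $w_j$, so (b) says that no single blob is visible. Part (c) excludes long paths that carry no mass. Such a path can consist of many short steps, which are measured by $\cI$, or of relatively few long steps through atypical blobs, which are measured by $\cV$. Proposition \ref{prop:sharp} shows that neither term can be omitted.
\end{rem}

\section{Results: Explicit conditions}\label{sec:explicit}

In this section we use the scale of \cite{BBSW}, namely
\begin{equation}\label{eq:scale}
s=\frac{\sigma_2^2}{\sigma_2+\tau},\qquad \tau=\sum_jx_j^2\iint d_j(y,z)\,\mu_j(dy)\mu_j(dz).
\end{equation}
With this choice $\sum_jw_j^2\,\E D_j=1$. Let $w_*\leq w_{\max}$ be any positive sequence with $\liminf_n\sum_{j:\,w_j\leq w_*}w_j^3>0$. The choice $w_*=w_{\max}$ is always allowed. Put
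\[
\Lambda=\log(2+Sw_*^2),\qquad \Delta_{\max}=\max_j\Delta_j .
\]

\begin{cor}\label{cor:explicit}
Assume Condition \ref{ass:aldous} and $w_*\Lambda\to0$. Then the convergence in Theorem \ref{thm:main}{\upshape(i)} holds with the scale \eqref{eq:scale} in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $\sum_jw_j\Delta_j^p\to0$ for some $p\geq1$.
\item $\Delta_{\max}\big(\Lambda+\log\log(1/w_*)\big)\to0$.
\end{enumerate}
\end{cor}

\begin{rem}
The hypotheses of \cite[Theorem 3.4]{BBSW} include, for some $\eta_0,r_0>0$,
\[
w_{\max}=o(\sigma_2^{1/2+\eta_0}),\qquad s\max_j\diam M_j=o(\sigma_2^{1/2+\eta_0}),\qquad \sigma_2^{r_0}=o(\min_jx_j).
\]
Take $w_*=w_{\max}$. Then $S\leq\sigma_2^{-r_0}$ eventually, so $\Lambda=O(\log(1/\sigma_2))$. Also $s\leq\sigma_2$ and $w_{\max}\geq\sigma_2\sum_jw_j^3$. Hence case (b) contains that theorem. More generally, $\Lambda=O(\log n)$ always holds, so it is enough that $(w_{\max}+\Delta_{\max})\log n\to0$, with no lower bound on the weights. If $w_j=n^{-1/3}a_j$ and the empirical laws of the $a_j^3$ are uniformly integrable, we can take $w_*=O(n^{-1/3})$ and $\Lambda=O(1)$. Then $\Delta_{\max}\log\log n\to0$ is enough.
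\end{rem}

\begin{prop}\label{prop:sharp}
Use the scale \eqref{eq:scale}.
\begin{enumerate}[\upshape(a)]
\item Let $x_j=n^{-2/3}$, $q=n^{1/3}+\lambda$ and $1\leq d=d_n\leq n^{1/3}$. Let $\lfloor n/d\rfloor$ of the blobs be two-point spaces of diameter $d$ with the uniform measure, and let the others be single points. Then $s\sim\frac23n^{-1/3}$, and GHP convergence to $\vCrit(\lambda)$ holds if and only if
\[
d=o\big(n^{1/3}/\log\log n\big).
\]
GP convergence holds whenever $d=o(n^{1/3})$, and $\lim_K\limsup_n\cI(K)=0$ for all $d$.
\item For every $c>0$ there are weights satisfying Condition \ref{ass:aldous}, with $w_*=w_{\max}$ and $w_*\Lambda\to c$, such that the following holds when all blobs are single points. GP convergence holds and $\cV(1)\to0$, but GHP convergence fails.
\end{enumerate}
\end{prop}

\section{Discussion}\label{sec:disc}

\subsection{Graphs without blobs}
The GHP limit of $\cG(\vx,q)$ under polynomial bounds on the weights comes from Bhamidi, Sen and Wang \cite{BSW}. Broutin, Duquesne and Wang \cite{BDW1,BDW2} treat far more general weights, including heavy-tailed ones. Under a priori scaling assumptions, they characterize the convergence of the processes coding an associated Galton--Watson forest by an extinction condition from \cite{DLG}, and they deduce GHP convergence of the graph. They also give a tractable sufficient condition, and show that the extinction condition is not automatic. The phenomenon in Proposition \ref{prop:sharp}(b) is of the same kind. Blanc-Renaudie \cite{BR} gives nearly optimal tightness conditions for trees with given degrees. These works use the graph distance, and do not cover blobs. The integral $\cI$ is a weighted form of the one in Grey's extinction criterion \cite{Grey}.

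\subsection{Blobs and random edge lengths}
For heavy-tailed weights, Bhamidi, Dhara, van der Hofstad and Sen \cite{BDHS} prove a universality theorem with blobs in the GP topology, assuming that the diameters are uniformly negligible. Theorem \ref{thm:gp} is a Brownian counterpart. Rare long steps are known to obstruct tightness for discrete snakes \cite{JM,Mar}, and heights of forests with random edge lengths are studied in \cite{SS}. To our knowledge, the test $\cV$ and a criterion that is necessary for the convergence of graphs with blobs are new.

\subsection{Methods and scope}
We do not use the $\mathbf p$-trees of \cite{BSW,BBSW}. The last-in-first-out exploration of Section \ref{sec:explore} and its embedding in a branching forest are taken from \cite{BDW1}. Comparing the height with the reflected walk along ancestral lines is a classical idea \cite{DLG,MM}. There are three further ingredients. Section \ref{sec:arm} gives matching bounds for a nonlinear recursion. Section \ref{sec:lines} stops each ancestral line when the law of large numbers first fails, which replaces the union bound over blobs. Section \ref{sec:nec} uses a supermartingale to find long paths in the graph itself. We assume Condition \ref{ass:aldous} throughout, so the heavy-tailed limits of \cite{BDW1,BDHS} are not covered.

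\section{Proofs: The height of the branching forest}\label{sec:arm}

The functions $\psi(\theta)$ and $\psi(\theta)/\theta$ are increasing, and $\psi'(\theta)=\sum_jw_j^2(1-e^{-\theta w_j})$ is concave. Hence
\begin{equation}\label{eq:psi}
\psi(\theta/C)\leq\psi(\theta)/C\quad(C\geq1),\qquad \theta\psi'(\theta)\leq2\psi(\theta).
\end{equation}
For fixed $\theta$, Condition \ref{ass:aldous} gives $\psi(\theta)\to\theta^2/2$ and $\psi'(\theta)\to\theta$. We also use
\begin{equation}\label{eq:elem}
\tfrac13\min\{u,u^2\}\leq e^{-u}-1+u\leq\min\{u,u^2/2\},\qquad u\geq0.
\end{equation}
From now on all distances are multiplied by $s$. For $y,z\in M_j$, put $D_j(y,z)=s(1+d_j(y,z))$ and $R_j(y)=\max_zD_j(y,z)$. By the triangle inequality, for every $y\in M_j$,
\begin{equation}\label{eq:triangle}
\Delta_j/2\leq R_j(y)\leq\Delta_j,\qquad \mu_j\{z:D_j(y,z)>\ell/2\}\geq\tfrac12\pr(D_j>\ell).
\end{equation}

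\subsection{A recursion}
Let $J_1,\dots,J_n$ be disjoint intervals of lengths $w_1,\dots,w_n$, let $J$ be their union, and let $J_0$ be a separate copy of $[0,\infty)$. Fix a Borel map $\varphi$ on $J$ that sends the uniform law on $J_j$ to $\mu_j$ for each $j$.

We define a branching forest $\bF$. A particle of type $i$ carries a copy of $J_i$ and of $M_i$. Its children are the atoms $(a,b)$ of an independent Poisson process on $J_i\times J$ with intensity $(\kappa/N)\,da\,db$. An atom with $b\in J_j$ is a child of type $j$. We say that it is \emph{attached at} $a$ and has \emph{entry point} $\varphi(b)$, and we join $\varphi(b)$ to $\varphi(a)$ by an edge of length $s$. The roots are generated in the same way from $J_0$. The \emph{height} of a tree attached at $a$ is the supremum of the distances of its points from the attachment point, the first edge included.

Fix $\alpha\geq0$, and let $n$ be so large that $\alpha w_{\max}\leq1/2$. Delete each particle of type $j$, with its descendants, with probability $\alpha w_j$. The number of remaining trees of height greater than $r\geq 0$ that are attached to a set of length $w$ is Poisson. We write its mean as $w\,v_\alpha(r)$. The function $v_\alpha$ is finite and nonincreasing on $[0,\infty)$, and we set $v_\alpha=\infty$ on $(-\infty,0)$. For a nonincreasing $f:\bR\to[0,\infty]$, define
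\[
p_j^f(r)=\int\mu_j(dy)\Big[1-\ind\{R_j(y)\leq r\}\exp\Big(-w_j\int f(r-D_j(y,z))\,\mu_j(dz)\Big)\Big].
\]
Conditioning on the first particle of a tree gives
\begin{equation}\label{eq:rec}
v_\alpha(r)=\frac\kappa N\sum_jw_j(1-\alpha w_j)\,p_j^{v_\alpha}(r),\qquad r\geq0.
\end{equation}
When $\theta=f(r)$ is finite, we can write $p_j^f(r)=1-e^{-\theta w_j}+e^{-\theta w_j}Q_j^f(r)$, where
\[
Q_j^f(r)=\int\mu_j(dy)\Big[1-\ind\{R_j(y)\leq r\}\exp\Big(-w_j\int\big(f(r-D_j(y,z))-\theta\big)\mu_j(dz)\Big)\Big]\in[0,1].
\]
Summing over $j$,
\begin{equation}\label{eq:identity}
\sum_jw_jp_j^f(r)=N\theta-\psi(\theta)+Q^f(r),\qquad Q^f(r):=\sum_jw_je^{-\theta w_j}Q_j^f(r).
\end{equation}
Let $\theta_\alpha=8(1+|\lambda|+\alpha)$. In the rest of this section $n$ exceeds a threshold that depends only on $\alpha$ and the sequence $(\vx,q)$.

\begin{lem}\label{lem:compare}
\begin{enumerate}[\upshape(a)]
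\item Let $f\geq\theta_0$ be nonincreasing, and suppose that $Q^f(r)\leq\psi(f(r))/2$ whenever $r\geq0$ and $f(r)<\infty$. Then $v_0\leq f$ on $[0,\infty)$.
\item If $\theta\geq\theta_\alpha$ and $v_\alpha(r)\leq\theta$, then $Q^{v_\alpha}(r)\leq3\psi(\theta)$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:}
Put $\lambda_n=N(1-1/\kappa)$, so that $\lambda_n\to\lambda$. For $\theta\geq\theta_\alpha$ we have $\psi(\theta)/\theta\geq\psi(\theta_\alpha)/\theta_\alpha$, which tends to $\theta_\alpha/2$. Together with \eqref{eq:psi}, this shows that for large $n$,
\begin{equation}\label{eq:drift}
|\lambda_n|\theta+\alpha\psi'(\theta)\leq\psi(\theta)/2\qquad\text{for all }\theta\geq\theta_\alpha .
\end{equation}
In (a), \eqref{eq:identity} and \eqref{eq:drift} give $(\kappa/N)\sum_jw_jp_j^f(r)\leq f(r)$. The quantity $p_j^f(r)$ is increasing in $f$ and involves only the values of $f$ on $[0,r-s]$. So $v_0\leq f$ follows from \eqref{eq:rec} by induction on $\lfloor r/s\rfloor$.

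For (b), write $v=v_\alpha(r)$ and $Q=Q^{v_\alpha}(r)$. Since $\sum_jw_j^2p_j^{v_\alpha}(r)\leq\psi'(v)+w_{\max}Q$, equations \eqref{eq:rec} and \eqref{eq:identity} give
\[
(1-\alpha w_{\max})Q\leq\psi(v)+|\lambda_n|v+\alpha\psi'(v).
\]
The right side is increasing in $v$, so it is at most $3\psi(\theta)/2$ by \eqref{eq:drift}. \hfill$\blacksquare$

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
If $2^K\geq\theta_0$ and $h:=\cI(K)+\cV(K)\leq1/192$, then $v_0(192h)\leq2^{K+3}$.
\end{prop}

\noindent{\bf Proof:}
We construct a function to which Lemma \ref{lem:compare}(a) applies.

\smallskip
\noindent{\it Step 1: A length for each scale.}
Since $g\leq S$, we have $\cV(k)=0$ as soon as $\psi(2^k)>S$. Put $\cV(\infty)=0$. Concatenating chains in \eqref{eq:tests} gives $\cV(k)\geq\ell(k,k')+\cV(k')$. Define
\[
\beta_K=\cV(K),\qquad \beta_i=\cV(i)-\cV(i+1)+\frac{2^im(2^i)}{\psi(2^i)}\quad(i>K).
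\]
Then
\begin{equation}\label{eq:cover}
\ell(k,k')\leq\sum_{k\leq i<k'}\beta_i\qquad\text{for }K\leq k<k'\leq\infty .
\end{equation}
As $m/\psi$ is decreasing, $\sum_i\beta_i\leq2h$. We smooth this sequence by setting
\[
a_k=32\sum_{i\geq K}2^{-|k-i|}\beta_i,\qquad k\geq K.
\]
Then $a_k>0$, $a_k\geq32\beta_k$, $\frac12\leq a_{k+1}/a_k\leq2$, and $\sum_ka_k\leq192h\leq1$.

Let $r_k=\sum_{i\geq k}a_i$. For $k\geq K+3$ put $f(r_k)=2^k$, and interpolate linearly between these points. Put $f=2^{K+3}$ on $[r_{K+3},\infty)$ and $f=\infty$ on $(-\infty,0]$. Since $r_{K+3}\leq192h$, it suffices to prove that $Q^f(r)\leq\psi(f(r))/2$ for all $r>0$.

\smallskip
\noindent{\it Step 2: Splitting the steps by length.}
Fix $r>0$, and let $k\geq K+3$ be the least integer with $r>r_{k+1}$. Then $f(r)\geq2^k$. Put $\delta_p=2^pa_{k+1}$ for $p\geq0$. Let $P$ be the least $p\geq0$ such that $\delta_{p+1}\geq r_{k+1}$ or $p=k-K-3$. Note that $\delta_P<r_{k+1}<r$. For $p<P$, let $k_p$ be the least integer such that
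\[
a_{k+1}+\dots+a_{k_p-1}\geq\delta_{p+1}.
\]
It is finite because $\delta_{p+1}<r_{k+1}$, and $k_p\geq k+3$ because $a_{k+1}<\delta_{p+1}$.

If $\Delta_j>\delta_P$, we use the bound $Q_j^f(r)\leq1$. Otherwise $R_j(y)\leq r$ for all $y$, and we split the inner integral in $Q_j^f(r)$ according to the value of $D=D_j(y,z)$.
\begin{itemize}
\item If $D\leq\delta_0$, then $r-D\geq r_{k+2}$. The slopes $2^i/a_i$ increase with $i$, so
\[
f(r-D)-f(r)\leq2^{k+1}D/a_{k+1}\leq4\cdot2^k(D\wedge1)/a_k .
\]
\item If $\delta_p<D\leq\delta_{p+1}$ with $p<P$, then $r-D\geq r_{k_p}$, so $f(r-D)\leq2^{k_p}$.
\end{itemize}
Now use $1-\exp(-A-\sum_pB_p)\leq A+\sum_p\min\{1,B_p\}$, and then Jensen's inequality for the integral over $y$. This gives
\begin{equation}\label{eq:split}
Q^f(r)\leq\frac{4\cdot2^km(2^k)}{a_k}+\sum_{p<P}g(2^{k_p},\delta_p)+g(\infty,\delta_P).
\end{equation}
The first term is at most $\psi(2^k)/8$, because $a_k\geq32\beta_k$.

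\smallskip
\noindent{\it Step 3: Summing over the lengths.}
Put $k_P=\infty$. We claim that
\begin{equation}\label{eq:claim}
\ell(k-p-3,k_p)<\delta_p\qquad\text{for }0\leq p\leq P.
\end{equation}
For such $p$ we have $k-p-3\geq K$, and the definition of $a_{k+1}$ gives
\begin{equation}\label{eq:left}
\sum_{i=k-p-3}^k\beta_i\leq\frac{2^{p+4}a_{k+1}}{32}=\frac{\delta_p}2 .
\end{equation}
If $p<P$, the minimality of $k_p$ and the bound $a_{k_p-1}\leq2a_{k_p-2}$ give
\[
\sum_{k<i<k_p}\beta_i\leq\frac1{32}\sum_{k<i<k_p}a_i\leq\frac{3\delta_{p+1}}{32}=\frac{3\delta_p}{16}.
\]
If $p=P$ and $\delta_{P+1}\geq r_{k+1}$, then $\sum_{i>k}\beta_i\leq r_{k+1}/32\leq\delta_P/16$. In both cases \eqref{eq:claim} follows from \eqref{eq:cover} and \eqref{eq:left}. In the remaining case $p=P=k-K-3$, we have $\ell(K,\infty)\leq\cV(K)=\beta_K\leq\delta_P/2$ by \eqref{eq:left}. This proves the claim.

By \eqref{eq:claim}, the definition of $\ell(\cdot,\cdot)$ and \eqref{eq:psi},
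\[
g(2^{k_p},\delta_p)<\psi(2^{k-p-3})\leq2^{-p-3}\psi(2^k),\qquad 0\leq p\leq P.
\]
So \eqref{eq:split} yields $Q^f(r)\leq(\frac18+\frac14)\psi(2^k)\leq\psi(f(r))/2$. \hfill$\blacksquare$

\subsection{Lower bound}

\begin{prop}\label{prop:lower}
Let $0<\eps\leq1$ and $2^{K-5}\geq\max\{\theta_\alpha,v_\alpha(\eps)\}$. Then
\[
\cV(K)\leq16\eps,\qquad \cI(K)\leq6\eps+g(\infty,\eps)/\psi(2^K).
\]
\end{prop}

\noindent{\bf Proof:}
Write $v=v_\alpha$. Let $\rho(\theta)=\inf\{r\geq0:v(r)\leq\theta\}$ and $\rho(\infty)=0$. Then $\rho(\theta)\leq\eps$ for $\theta\geq2^{K-5}$.

\smallskip
\noindent{\it The variation.} We claim that for $K\leq k<k'\leq\infty$,
\begin{equation}\label{eq:jump}
\ell(k,k')\leq2\big(\rho(2^{k-5})-\rho(2^{k'+2})\big).
\end{equation}
Put $\theta=2^{k-5}$, and let $\ell$ satisfy $g(2^{k'},\ell)\geq\psi(2^k)$. Then $g(2^{k'},\ell)\geq32\psi(\theta)$. By \eqref{eq:elem}, $\sum_jw_j\ind\{\theta w_j>1\}\leq3\psi(\theta)$. So the indices with $\theta w_j\leq1$ contribute at least $29\psi(\theta)$ to $g(2^{k'},\ell)$.

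Take any $r$ with $v(r)\leq\theta$, and suppose that $v(r-\ell/2)\geq2^{k'+2}$. If $k'$ is finite, then $v(r-D)-v(r)\geq2^{k'+1}$ for $D>\ell/2$, and \eqref{eq:triangle} gives
\[
Q_j^v(r)\geq1-\exp\big(-2^{k'}w_j\pr(D_j>\ell)\big)\geq(1-e^{-1})\min\big\{1,\,2^{k'}w_j\pr(D_j>\ell)\big\}.
\]
If $k'=\infty$, our supposition means that $r<\ell/2$. Then \eqref{eq:triangle} gives $Q_j^v(r)=1$ whenever $\Delta_j>\ell$. In both cases
\[
Q^v(r)\geq29e^{-1}(1-e^{-1})\psi(\theta)>3\psi(\theta),
\]
which contradicts Lemma \ref{lem:compare}(b). Therefore $v(r-\ell/2)<2^{k'+2}$, and so $r-\ell/2\geq\rho(2^{k'+2})$. Taking the infimum over $r$ and the supremum over $\ell$ proves \eqref{eq:jump}.

For a chain $k_0<\dots<k_p$, two of the intervals $[k_i-5,k_{i+1}+2]$ have disjoint interiors if their indices differ by at least $8$. Summing \eqref{eq:jump} therefore gives $\cV(K)\leq16\rho(2^{K-5})\leq16\eps$.

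\smallskip
\noindent{\it The integral.} By the concavity of $u\mapsto1-e^{-u}$,
\[
Q^v(r)\geq\sum_jw_j\,\E\big[e^{-w_jv(r)}-e^{-w_jv(r-D_j)}\big]
=\sum_jw_j^2\,\E\int_{v(r)}^{v(r-D_j)}e^{-\theta w_j}\,d\theta .
\]
By Lemma \ref{lem:compare}(b), $Q^v(r)\leq3\psi(\max\{v(r),2^K\})$. Since $\psi$ is increasing, it follows that
\[
\sum_jw_j^2\int_{2^K}^\infty\pr\big(v(r)\leq\theta<v(r-D_j)\big)\frac{e^{-\theta w_j}}{\psi(\theta)}\,d\theta\leq3 .
\]
Integrate over $r\in[0,2\eps]$. The event in the display occurs when $\rho(\theta)<r<\rho(\theta)+D_j$, and $\rho(\theta)\leq\eps$. Thus
\[
\sum_jw_j^2\,\E[D_j\wedge\eps]\int_{2^K}^\infty\frac{e^{-\theta w_j}}{\psi(\theta)}\,d\theta\leq6\eps .
\]
Finally, $D_j\wedge1\leq D_j\wedge\eps+\ind\{\Delta_j>\eps\}$, and the last integral is at most $1/(w_j\psi(2^K))$. This gives the bound on $\cI(K)$. \hfill$\blacksquare$

\section{Proofs: Universality}\label{sec:proof}

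\subsection{The exploration}\label{sec:explore}
Take a Poisson process of unordered pairs $\{a,b\}$ of points of $J$, with intensity $(\kappa/N)\,da\,db$. Regard each pair as an edge between $\varphi(a)$ and $\varphi(b)$. For $i\neq j$, the number of edges between blobs $i$ and $j$ is Poisson with mean $\kappa w_iw_j/N=qx_ix_j$. Deleting loops and keeping one uniformly chosen edge from each class of parallel edges therefore gives the model of Section \ref{sec:model}. Add an independent Poisson process of pairs on $J_0\times J$, with the same intensity. It is used only to select roots.

We scan the intervals from left to right at speed $N$, starting with $J_0$. When a point $a$ is scanned, we look for a pair $\{a,b\}$ with $b$ in the unscanned part of $J$.
\begin{itemize}
\item If $b$ lies in an undiscovered interval $J_j$, then blob $j$ is \emph{discovered}. It is attached at $a$ and has entry point $\varphi(b)$. We suspend the current interval and begin to scan $J_j$.
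\item If $b$ lies in an interval that has already been discovered, the pair is a \emph{surplus edge}.
\end{itemize}
When an interval is finished, we resume the one suspended most recently. The unscanned parts of the discovered intervals $J_j$, $j\geq1$, form a stack. The \emph{level} of a point in the stack is the length of the part of the stack that will be scanned after it. Scanning $J_j$ takes total time $x_j$. So each component is explored during a time interval whose length is its mass.

Let $E_j$ be the time at which $j$ is discovered, and put
\[
Z(t)=\sum_jw_j\ind\{E_j\leq t\}-Nt,\qquad \tilde Z(t)=Z(t)-\inf_{[0,t]}Z .
\]
At time $t$ the stack has length $\tilde Z(t)$, and the scanned part of $J_0$ has length $-\inf_{[0,t]}Z$.

Each pair is examined at most once, and the point being scanned is determined by the past. Hence pairs are found with intensity $\kappa\,dt\,db$ on the unscanned part of $J$. This has the following consequences; compare \cite[Section 2.1]{BDW1}.
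\begin{enumerate}[\upshape(E1)]
\item The $E_j$ are independent exponential variables with rates $\kappa w_j$, and the entry points are independent with laws $\mu_j$.
\item Record a surplus edge by its time $t$ and the level $y$ of $b$. Given the variables in (E1), these records are the points with $y<\tilde Z(t)$ of a Poisson process of rate $\kappa$ on $\bR_+^2$. The point $b$ is scanned at time $\inf\{t'\geq t:\tilde Z(t')\leq y\}$. It lies in the blob scanned at time $t$ or in one of its ancestors.
\item The forest of discovered blobs can be realized as a subforest of $\bF$, closed under taking ancestors. Indeed, scan $\bF$ in the same way, and ignore every particle whose type has already been discovered, together with its descendants. The remaining particles arrive with the intensities above.
\end{enumerate}

\begin{lem}\label{lem:explore}
The process $Z$ converges in distribution to $W$, uniformly on compact sets. Jointly with this, the Poisson process in {\upshape(E2)} converges to $\cP$, and for each $i$ the time interval during which $\cC_i$ is explored converges to the $i$-th longest excursion interval of $\tilde W$. For each $T$, whp no loops or parallel edges are found by time $T$.
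\end{lem}

\noindent{\bf Proof:}
We have
\[
Z(t)=M(t)+N(\kappa-1)t-\kappa\sum_jw_j^2(t-E_j)^+,
\]
where $M(t)=\sum_jw_j(\ind\{E_j\leq t\}-\kappa w_j(E_j\wedge t))$ is a martingale with jumps at most $w_{\max}$. The sum $\sum_jw_j^2(t-E_j)^+$ is increasing in $t$. Its mean tends to $t^2/2$, and its variance is at most $\kappa t^3\sum_jw_j^5\to0$. It follows that $\langle M\rangle(t)=\kappa\sum_jw_j^3(E_j\wedge t)\to t$ in probability. The martingale central limit theorem gives $Z\weakc W$.

Almost surely the zero set of $\tilde W$ has Lebesgue measure zero, and the running infimum of $W$ decreases strictly immediately before and after each excursion. So the excursion intervals of $\tilde Z$ of macroscopic length in a bounded time range converge to those of $\tilde W$, as in \cite[Lemma 7]{Al97}. Given the graph, a component of mass at least $\delta$ has no pair joining it to $[0,u]\subset J_0$ with probability at most $e^{-\kappa\delta u}$. If it has such a pair, it has been explored by the time $-\inf Z$ exceeds $u$. By Theorem \ref{thm:aldous}, the time at which $\cC_i$ is completed is therefore tight. This proves the convergence of the intervals.

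A surplus edge $(t,y)$ can be a loop, or be parallel to a tree edge, only if $y\geq\tilde Z(t)-2w_{\max}$. Two surplus edges can be parallel only if their levels differ by at most $w_{\max}$. By (E2) and the tightness of $\sup_{[0,T]}\tilde Z$, whp neither happens by time $T$. \hfill$\blacksquare$

\smallskip
In view of the last statement, we may work with the multigraph from now on.

\subsection{Ancestral lines}\label{sec:lines}
Put $c_n=\sum_jw_j^2\,\E[D_j\wedge1]$. In this subsection and the next, we assume Condition \ref{ass:main}(b) and that $c_n\to c\in[0,\infty)$.

To each particle of $\bF$ we assign two sums $H$ and $L$ over its strict ancestors. Consider an ancestor of type $j$ with entry point $y$, and suppose that the next particle on the line is attached at $a\in J_j$. This ancestor contributes $D_j(y,\varphi(a))$ to $H$. It contributes to $L$ the length of the part of $J_j$ to the right of $a$. Thus $H$ is the tree distance between the entry points of the root and of the particle. For a discovered blob $j$, we have $L_j=\tilde Z(E_j-)$.

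Fix $\eta>0$. A particle is \emph{bad} if $|H-2cL|>\eta$, and \emph{first bad} if it is bad and has no bad strict ancestor. It is \emph{tainted} if it is bad or has a bad ancestor, and \emph{clean} otherwise. Roots are clean.

\begin{lem}\label{lem:bad}
Fix $u>0$, and consider the particles with $L\leq2u$ whose root is attached in $[0,u]$. Write $w$ and $x=w/N$ for the two weights of the type of a particle. Then, summing over these particles,
\[
\E\sum_{\text{\upshape first bad}}w\to0,\qquad \E\sum_{\text{\upshape tainted}}x\to0 .
\]
\end{lem}

\noindent{\bf Proof:}
Define a random pair $(D,\xi)$ as follows. Choose $j$ with probability $w_j^2/N$, and then choose $a,b$ independently and uniformly in $J_j$. Let $D=D_j(\varphi(b),\varphi(a))$, and let $\xi$ be the length of the part of $J_j$ to the right of $a$. Let $(\hat H_k,\hat L_k)_{k\geq0}$ be the random walk with steps distributed as $(D,\xi)$. Apply Campbell's formula one generation at a time. For any nonnegative function $F$ of the values of $(H,L)$ along the ancestral line, it gives
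\begin{equation}\label{eq:many}
\E\sum_{\substack{\text{generation }k\\ \text{root attached in }[0,u]}}wF=u\kappa^{k+1}\,\E F\big((\hat H_i,\hat L_i)_{i\leq k}\big).
\end{equation}
We have $N\E\xi=\frac12\sum_jw_j^3\to\frac12$, $N\E\xi^2\to0$ and $N\E[D\wedge1]=c_n\to c$. For every $\eps>0$, Condition \ref{ass:main}(b) gives $N\pr(D>\eps)\leq w_{\max}g(\infty,\eps)\to0$. Hence also $N\E[(D\wedge1)^2]\to0$.

Let $\nu=\inf\{k:|\hat H_k-2c\hat L_k|>\eta\}$. The variable $D\wedge1-2c\xi$ has mean and second moment $o(1/N)$, and $\pr(D>1)=o(1/N)$. Kolmogorov's inequality therefore gives $\pr(\nu\leq TN)\to0$ for every $T$.

Put $A=2|\lambda|+4$. For large $n$,
\[
\kappa\,\E e^{-A\xi}=1+\frac{\lambda-A/2+o(1)}N\leq1-\frac1N .
\]
So $\kappa^ke^{-A\hat L_k}(1-1/N)^{-k}$ is a supermartingale, and for every $T$,
\[
\epsilon_n:=\E\big[\kappa^\nu e^{-A\hat L_\nu};\,\nu<\infty\big]\leq(1\vee\kappa)^{TN}\pr(\nu\leq TN)+e^{-T}.
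\]
Thus $\epsilon_n\to0$. By \eqref{eq:many}, the first expectation in the lemma is at most $e^{2Au}u\kappa\epsilon_n$. The second is at most
\[
\frac{e^{2Au}u\kappa}N\sum_{k\geq0}\E\big[\kappa^ke^{-A\hat L_k};\,\nu\leq k\big]\leq\frac{e^{2Au}u\kappa}N\,\epsilon_n\sum_{i\geq0}\Big(1-\frac1N\Big)^i=e^{2Au}u\kappa\epsilon_n .
\]
Both bounds tend to zero. \hfill$\blacksquare$

\subsection{Sufficiency}

\begin{prop}\label{prop:suff}
Assume Condition \ref{ass:main}{\upshape(b)} and $c_n\to c\in[0,\infty)$. Then $(\scl(s,1)\bar\cC_i;\,i\geq1)$ converges in distribution to $(\scl(c,1)\crit_i(\lambda);\,i\geq1)$ in the product GP topology. If Condition \ref{ass:main}{\upshape(c)} holds as well, the convergence holds in the product GHP topology.
\end{prop}

For $c=0$, the limit spaces are single points carrying the masses $\gamma_i$.

\smallskip
\noindent{\bf Proof:}
By Skorokhod's theorem, we may assume that the convergences in Lemma \ref{lem:explore} hold almost surely. We prove convergence in probability for each fixed $i$. Choose $T$ and then $u$ large, and work on the event that $\cC_i$ is completed by time $T$ and $\sup_{[0,T]}|Z|\leq u$. Its probability can be made arbitrarily close to one, uniformly in large $n$. On this event all blobs of $\cC_i$ are among the particles considered in Lemma \ref{lem:bad}. Let $\Delta^T=\max\{\Delta_j:E_j\leq T\}$. Since $\pr(\Delta^T>\eps)\leq\kappa Tg(\infty,\eps)$, we have $\Delta^T=o_P(1)$.

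\smallskip
\noindent{\it Step 1: The clean tree.}
Let $j(t)$ be the blob being scanned at time $t$, and let $\cU$ be the set of times at which $j(t)$ is a clean blob of $\cC_i$. By Lemma \ref{lem:bad}, the tainted blobs of $\cC_i$ have total mass $o_P(1)$. So $\cU$ differs from the $i$-th longest excursion interval of $\tilde W$ by a set of Lebesgue measure $o_P(1)$. By (E2), whp every surplus edge of $\cC_i$ is found at a time in $\cU$. Both of its endpoints then lie in clean blobs.

Let $t\leq t'$ belong to $\cU$. Put $j=j(t)$ and $j'=j(t')$, and let $k$ be their last common ancestor, which may be $j$ or $j'$. Then $k$ is clean. The tree distance between any $z\in M_j$ and $z'\in M_{j'}$ equals
\[
H_j+H_{j'}-2H_k+O(\Delta^T).
\]
Moreover, $\tilde Z(t)$, $\tilde Z(t')$ and $\inf_{[t,t']}\tilde Z$ are within $w_{\max}$ of $L_j$, $L_{j'}$ and $L_k$ respectively. For the infimum, this holds because $[t,t']$ is spent in the subtree of $k$, and $k$ itself is scanned at some time in $[t,t']$. As none of the three blobs is bad, the tree distance between $z$ and $z'$ differs from $c\,d_W(t,t')$ by at most $4\eta+o_P(1)$, uniformly in $t,t',z,z'$. Here we use \eqref{eq:dW} to define $d_W$ for all times.

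For $t\in\cU$, let every point of $M_{j(t)}$ correspond to every time of the limiting excursion interval within distance $\delta_n$ of $t$. Here $\delta_n=o_P(1)$ is chosen large enough to give a correspondence. This correspondence, between the clean tree and the limiting tree with metric $c\,d_W$, has distortion at most $4\eta+o_P(1)$. Sending $t\in\cU$ to the pair formed by $t$ and the $\varphi$-image of the point scanned at time $t$ couples the two measures on the correspondence, up to an error $o_P(1)$.

\smallskip
\noindent{\it Step 2: The surplus edges.}
For large $n$, the surplus records $(t_n,y_n)$ of $\cC_i$ are in bijection with the points $(t,y)$ of $\cP$ under the limiting excursion, and they converge to these points. Let $\Sigma$ be their number. Put
\[
t_n'=\inf\{t''\geq t_n:\tilde Z(t'')\leq y_n\},\qquad t'=\inf\{t''\geq t:\tilde W(t'')\leq y\}.
\]
Then $\tilde W$ equals $y+o(1)$ at $t_n'$ and at $t'$, and is at least $y-o(1)$ between them. Hence $d_W(t_n',t')\to0$. We may therefore add the endpoints of the surplus edges, paired with their limits, to the correspondence at a cost $o_P(1)$.

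A shortest path uses each surplus edge at most once, so it consists of at most $\Sigma+1$ tree paths. The same holds for the identifications in the limit. After gluing, the distortion is thus at most $(\Sigma+1)(4\eta+o_P(1))+\Sigma s$; compare \cite[Lemma 4.2]{ABGM}. Note that $s\leq\Delta^T=o_P(1)$.

Whp each maximal tainted subtree is joined to the rest of $\bar\cC_i$ by a single edge, so it does not change the distances between clean points. We conclude that the union of the clean blobs, as a subspace of $\scl(s,1)\bar\cC_i$, is within GHP distance $2(\Sigma+1)\eta+o_P(1)$ of $\scl(c,1)\crit_i(\lambda)$. The rest has mass $o_P(1)$, and $\eta$ is arbitrary. This proves the GP convergence.

\smallskip
\noindent{\it Step 3: The tainted subtrees.}
Now assume Condition \ref{ass:main}(c), and fix $\eps>0$. By Proposition \ref{prop:upper}, $\limsup_nv_0(\eps)<\infty$. Whether a particle is first bad does not depend on its descendants. A particle of weight $w$ has a tree of height greater than $\eps$ attached to it with probability at most $w\,v_0(\eps)$. So, among the particles considered in Lemma \ref{lem:bad}, the probability that some first bad one carries such a tree is at most
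\[
v_0(\eps)\ \E\sum_{\text{first bad}}w\to0 .
\]
The parent of a first bad particle is clean. By (E3), whp every point of $\scl(s,1)\bar\cC_i$ is therefore within distance $\eps+\Delta^T$ of a clean blob. Since $\eps$ is arbitrary, the GHP convergence follows. \hfill$\blacksquare$

\smallskip
Taking $c=1$ proves Theorem \ref{thm:gp} and the implication (iii)$\Rightarrow$(i) in Theorem \ref{thm:main}.

\subsection{Necessity}\label{sec:nec}
In this subsection we assume only Condition \ref{ass:aldous} and statement (ii) of Theorem \ref{thm:main}.

\begin{lem}\label{lem:nec-b}
Condition \ref{ass:main}{\upshape(b)} holds.
\end{lem}

\noindent{\bf Proof:}
Suppose it fails for some $\eps>0$. Since $w_{\max}\to0$, along a subsequence there are sets $A_n\subseteq\{j:\Delta_j>\eps\}$ with $\sum_{j\in A_n}w_j\to\beta\in(0,1]$. Let $\zeta=\min_{j\in A_n}E_j$, and let $j^*$ attain this minimum.

For each $T$, the sum $\sum_{j\in A_n}w_j\ind\{E_j\leq T\}$ has mean $O(w_{\max})$. So $Z$ is uniformly close on compact sets to a process that is independent of $\zeta$. Hence $(Z,\zeta)\weakc(W,\zeta_\infty)$, where $\zeta_\infty$ is exponential with rate $\beta$ and is independent of $W$. By Lemma \ref{lem:explore}, $\pr(j^*\in\cC_1)$ has a positive limit.

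The subtree of $j^*$ is explored from time $\zeta$ until $Z$ returns to the value $Z(\zeta-)$. Almost surely $W$ goes below $W(\zeta_\infty)$ immediately after $\zeta_\infty$. So this subtree has mass $o_P(1)$, and by (E2), whp it contains no endpoint of a surplus edge. By \eqref{eq:triangle}, there is $z\in M_{j^*}$ with $D_{j^*}(y,z)>\eps/2$, where $y$ is the entry point of $j^*$. Whp the ball $B(z,\eps/2)$ lies in the subtree, and so it has mass $o_P(1)$. This contradicts \eqref{eq:lowermass}. \hfill$\blacksquare$

\begin{lem}\label{lem:nec-c}
There is $\alpha\geq0$ such that $\limsup_nv_\alpha(r)<\infty$ for every $r>0$.
\end{lem}

\noindent{\bf Proof:}
By Lemma \ref{lem:explore}, we can choose $T\geq1$ so that, for large $n$, the following event has probability at least $1/2$: the component $\cC_1$ is completed by time $T$, has mass at least $1/T$, and has at most $T$ surplus edges. Put $\alpha=8T$, $v=v_\alpha$ and $p_j=p_j^v$. Suppose that $v(r)\to\infty$ along a subsequence, for some $r>0$. We work along this subsequence, with $n$ so large that $\kappa\leq2$.

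\smallskip
\noindent{\it Step 1: Few blobs have been used up.}
Put $F(r')=\sum_jw_j^2p_j(r')$. We claim that whp
\begin{equation}\label{eq:deplete}
\sum_{j:\,E_j\leq T}w_jp_j(r')\leq\alpha F(r')\qquad\text{for all }r'\in[0,r].
\end{equation}
For these $r'$ and large $n$, we have $F(r')\geq\psi'(v(r))\geq\psi'(2)\geq1$. For $k\geq0$, let $p_j^{(k)}$ be the supremum of $p_j(r')$ over those $r'\in[0,r]$ with $2^k\leq F(r')<2^{k+1}$. All the functions $p_j$ are nonincreasing, so $\sum_jw_j^2p_j^{(k)}\leq2^{k+1}$. Thus $\sum_jw_jp_j^{(k)}\ind\{E_j\leq T\}$ has mean at most $4T2^k$ and variance at most $4Tw_{\max}2^k$. By Chebyshev's inequality, it exceeds $\alpha2^k$ with probability at most $w_{\max}2^{-k}$. Summing over $k$ proves the claim.

\smallskip
\noindent{\it Step 2: Every time window contains a long path.}
Fix a window $[t_0,t_1]\subseteq[0,T]$ with $t_0<t_1$. Call a blob \emph{new} if it is discovered after $t_0$, and \emph{old} otherwise. We count $J_0$ as old. Points of old intervals have depth $0$. If a new blob $j$ is attached at $a$ and has entry point $y$, then $z\in M_j$ has depth $\dep(a)+D_j(y,z)$, and $b\in J_j$ has the depth of $\varphi(b)$. A \emph{success} is the discovery of a new blob that contains a point of depth greater than $r$. We show that whp there is a success by time $t_1$.

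For $t\geq t_0$, let $\Theta_t=Z(t_0)-\inf_{[t_0,t]}Z$. This is the length of the old points scanned since $t_0$. Let $\Phi_t$ be the integral of $v(r-\dep(a))$ over the new points $a$ that are in the stack at time $t$. Put
\[
Y_t=\ind\{\text{no success by time }t\}\exp\big(v(r)\Theta_t-\Phi_t\big).
\]
For fixed $n$ this process is bounded on $[t_0,t_1]$, and $Y_{t_0}=1$. Suppose that there has been no success, let $a$ be the point being scanned, and put $r'=r-\dep(a)\in[0,r]$. Between discoveries, $\log Y$ grows at rate $Nv(r')$. An undiscovered blob $j$ is discovered at rate $\kappa w_j$, and this multiplies $Y$ by a factor of mean $1-p_j(r')$. By \eqref{eq:rec}, the drift of $Y$ is
\[
Y_t\Big(Nv(r')-\kappa\sum_{j:\,E_j>t}w_jp_j(r')\Big)=\kappa Y_t\Big(\sum_{j:\,E_j\leq t}w_jp_j(r')-\alpha F(r')\Big).
\]
So $Y$ is a supermartingale up to the first time $t\geq t_0$ at which \eqref{eq:deplete}, with $t$ in place of $T$, fails. When $\Theta$ first reaches a level $\delta>0$, the stack contains no new points, and so $\Phi=0$. Optional stopping gives
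\[
\pr\big(\text{no success by time }t_1,\ \Theta_{t_1}\geq\delta,\ \eqref{eq:deplete}\text{ holds}\big)\leq e^{-\delta v(r)}\to0 .
\]
Also $\Theta_{t_1}\weakc W(t_0)-\min_{[t_0,t_1]}W$, which is almost surely positive. Letting $n\to\infty$ and then $\delta\downarrow0$, we see that whp there is a success.

\smallskip
\noindent{\it Step 3: Covering numbers.}
Divide $[0,T]$ into $U$ equal windows, where $U$ is fixed. Whp each of them contains a success. So with probability at least $1/2-o(1)$, the exploration of $\cC_1$ covers at least $U/T^2-2$ whole windows, each containing a success. From each of these windows, pick a point of depth greater than $r$.

A point picked in an earlier window lies in a blob that is old for any later window. The tree path to it from the point picked in the later window must pass through the nearest old ancestor of the latter. So the chosen points are at mutual tree distances greater than $r$. A ball of radius $r/2$ in $\scl(s,1)\bar\cC_1$ is covered by at most $2T+1$ tree balls of the same radius, centered at its own center and at the endpoints of the surplus edges. Each tree ball contains at most one chosen point. Hence at least $(U/T^2-2)/(2T+1)$ balls of radius $r/2$ are needed to cover the component. As $U$ is arbitrary, this contradicts the tightness of the covering numbers. \hfill$\blacksquare$

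\subsection{Proof of Theorem \ref{thm:main}}
We have proved (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is immediate. Assume (ii). Lemma \ref{lem:nec-b} gives Condition \ref{ass:main}(b). By Lemma \ref{lem:nec-c} and Proposition \ref{prop:lower}, for each $\eps\in(0,1]$ and all large $K$,
\[
\limsup_n\big(\cI(K)+\cV(K)\big)\leq22\eps .
\]
This is Condition \ref{ass:main}(c).

It remains to prove (a). We have $m(\theta)\geq c_ne^{-\theta w_{\max}}$ and $\psi(\theta)\leq\frac12\theta^2\sum_jw_j^3$. Since $\limsup_n\cI(K)<\infty$ for some $K$, the sequence $c_n$ is bounded. If $c$ is a subsequential limit, Proposition \ref{prop:suff} shows that $\scl(c,1)\crit_1(\lambda)$ has the same law as $\crit_1(\lambda)$. The diameter of this space is positive and finite, so $c=1$. \hfill$\blacksquare$

\section{Proofs: Explicit conditions}\label{sec:proof-explicit}

Here $C$ denotes a positive constant that does not depend on $n$ or $K$, and $n$ is large.

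\medskip
\noindent{\bf Proof of Corollary \ref{cor:explicit}:}
Keep only the indices with $w_j\leq w_*$ in the definition of $\psi$, and use \eqref{eq:elem}. This gives
\begin{equation}\label{eq:psilow}
\psi(\theta)\geq C^{-1}\theta\min\{\theta,1/w_*\}.
\end{equation}
Since $\sum_jw_j^2\,\E D_j=1$ and $w_je^{-\theta w_j}\leq1/\theta$, we have $m(\theta)\leq\min\{1,S/\theta\}$. Therefore
\begin{equation}\label{eq:Ibound}
\cI(K)\leq C2^{-K}+Cw_*\int_{1/w_*}^\infty\min\Big\{1,\frac S\theta\Big\}\frac{d\theta}\theta
\leq C2^{-K}+Cw_*\big(1+\Lambda+\log(1/w_*)\big).
\end{equation}
The last term tends to zero. It remains to check parts (a) and (b) of Condition \ref{ass:main} and to bound $\cV$.

In case (a), part (b) follows from Markov's inequality. Part (a) follows from $0\leq1-c_n\leq w_{\max}\sum_jw_j\Delta_j^p$. Also $g(\theta,\ell)\leq g(\infty,\ell)\leq\ell^{-p}$. Hence $\ell(k,k')\leq\psi(2^k)^{-1/p}\leq C2^{-k/p}$, and $\cV(K)\leq C2^{-K/p}$.

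In case (b), $\Delta_{\max}\to0$, which gives parts (a) and (b). Markov's inequality gives $g(\theta,\ell)\leq\theta/\ell$, so
\[
\ell(k,k')\leq\min\big\{\Delta_{\max},\ 2^{k'}/\psi(2^k)\big\}.
\]
Let $k_*=\log_2(1/w_*)$. We sort the steps $(k,k')$ of a chain into three classes.
\begin{itemize}
\item $k\geq k_*$. Such a step contributes only if $\psi(2^k)\leq S$. By \eqref{eq:psilow}, this requires $k-k_*\leq C\Lambda$. So at most $C\Lambda$ of these steps contribute.
\item $k<k_*$ and $k'>3k/2$. There are at most $C\log k_*$ such steps.
\item $k<k_*$ and $k'\leq3k/2$. By \eqref{eq:psilow}, such a step contributes at most $C2^{-k/2}$.
\end{itemize}
Thus $\cV(K)\leq C\Delta_{\max}(\Lambda+\log\log(1/w_*))+C2^{-K/2}$, and Theorem \ref{thm:main} applies. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Proposition \ref{prop:sharp}:}
(a) Here $w_j=w_*=\sigma_2=n^{-1/3}$, $\Lambda=\log3$ and $\tau\sim\sigma_2/2$. So $s\sim\frac23n^{-1/3}$. The sufficient conditions for GHP and GP convergence follow from Corollary \ref{cor:explicit}(b) and Theorem \ref{thm:gp}. The statement about $\cI$ follows from \eqref{eq:Ibound}.

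For necessity, let $\ell<sd$ and $\theta\leq n^{1/3}$. Each two-point blob has $\pr(D_j>\ell)\geq1/2$, so
\[
g(\theta,\ell)\geq\lfloor n/d\rfloor\, n^{-2/3}\,\theta/2\geq\theta/4 .
\]
Since $\psi(2^k)\leq4^k/2\leq8^k/4$ for $k\geq1$, we get $\ell(k,3k)\geq sd$ whenever $8^k\leq n^{1/3}$. The chain $k_i=3^iK$ now gives
\[
\cV(K)\geq sd\big(\log_3\log n-O_K(1)\big).
\]
So Condition \ref{ass:main}(c) forces $sd\log\log n\to0$.

\smallskip
(b) Let $h\to\infty$ through the integers, and put $w'=e^{-ch}/h$. Take $h^3$ vertices with $w_j=1/h$, and $\lceil(h/w')^2\rceil$ vertices with $w_j=w'$. Set $N=\sum_jw_j^2\sim h^2$, $x_j=w_j/N$ and $q=N+\lambda$. Then $\sigma_2=1/N$ and $\sum_jw_j^3\to1$, so Condition \ref{ass:aldous} holds. Also $S\sim h^3e^{ch}$, which gives $w_*\Lambda\to c$.

As the blobs are points, $D_j=\Delta_j=s=1/N$, and Theorem \ref{thm:gp} gives GP convergence. Only $O(h)$ integers $k\geq 1$ satisfy $\psi(2^k)\leq S$, so $\cV(1)=O(h/N)\to0$. On the other hand, for $\theta\leq e^{ch}$ and large $h$, we have $m(\theta)\geq1/2$. By \eqref{eq:elem} we also have $\psi(\theta)\leq h\theta+Nw'\theta^2/2\leq2h\theta$ in this range. Hence, for every $K$,
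\[
\cI(K)\geq\frac{ch-K\log2}{4h}\to\frac c4 .
\]
By Theorem \ref{thm:main}, GHP convergence fails. \hfill$\blacksquare$

\end{document}
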